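\documentclass[10pt]{amsart}

\usepackage{a4wide,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{MainResult}{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bal}{{\boldsymbol{\alpha}}}
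\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\title{The tiling conjecture for shift radix systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berth\'e, Siegel, Steiner, Surer and Thuswaldner attached a collection of fractal tiles to every shift radix system with contractive and regular companion matrix. They obtained weak multiple tilings for three classes of parameters and conjectured that the tiles always form a weak tiling.

We prove this conjecture for all parameters outside a discrete set: a compact subset of the Schur--Cohn region contains only finitely many exceptions, and no exception is rational or has a transcendental coordinate. For all other parameters, the overlaps and the boundaries of the tiles even have less than full Hausdorff dimension. We also show that exceptions exist, so that the conjecture as stated is false. For each $m\ge2$, a negative Pisot base yields a shift radix system whose tiles cover every point of $\R^{2m}$ at least $m$ times.
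\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Shift radix systems and their tiles}
The \emph{shift radix system} (SRS) with parameter $\br=(r_0,\ldots,r_{d-1})\in\R^d$ is the map
\[
\tau_\br:\Z^d\to\Z^d,\qquad \bz=(z_0,\ldots,z_{d-1})^t\mapsto(z_1,\ldots,z_{d-1},-\lfloor\br\bz\rfloor)^t.
\]
It was introduced in \cite{ABBPT} as a common generalization of beta-expansions and canonical number systems; see the survey \cite{KT}. Up to a bounded error, $\tau_\br$ acts as the companion matrix $M_\br$ of
\[
\chi_\br(x)=x^d+r_{d-1}x^{d-1}+\cdots+r_0.
\]
The \emph{Schur--Cohn region} $\cE_d$ is the open set of those $\br$ for which all roots of $\chi_\br$ have modulus less than~$1$, and $\br$ is \emph{reduced} if $r_0\ne0$. For reduced $\br\in\cE_d$, Berth\'e, Siegel, Steiner, Surer and Thuswaldner \cite{BSSST} defined the \emph{SRS tiles} as the Hausdorff limits
\[
\cT_\br(\bx)=\mathop{\rm Lim}_{n\to\infty}M_\br^n\tau_\br^{-n}(\bx)\qquad(\bx\in\Z^d).
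\]
The twin dragon and the Rauzy fractal are special cases, but in general these sets are not self-affine.

\subsection*{The tiling conjecture}
The collection $\cC_\br=\{\cT_\br(\bx)\mid\bx\in\Z^d\}$, in which tiles are counted by their index, covers $\R^d$. It is a \emph{weak $m$-tiling} if $m$ is the least number of tiles containing a point and no $m+1$ tiles share an interior point. The main theorem of \cite{BSSST} (Theorem~4.6 there) states that $\cC_\br$ is a weak $m$-tiling for some $m$ if $\br$ is rational, comes from a Pisot number, or has algebraically independent coordinates. If in addition $\tau_\br$ has the \emph{finiteness property}, that is, all its orbits end in $\bo$, then $m=1$. According to \cite[Conjectures~7.4 and~7.1]{BSSST}, $\cC_\br$ should always be a weak $1$-tiling, and the boundaries of the tiles should always have measure zero.

Two countable families of parameters have been settled since then. Steiner and Thuswaldner \cite{ST} proved both conjectures for rational $\br$ with irreducible $\chi_\br$, extending a theorem of Lagarias and Wang \cite{LW}. For parameters coming from a Pisot number, Minervino and Steiner \cite{MS} showed that the tiling property is equivalent to weak finiteness, which Barge \cite{Barge} established for all Pisot numbers. It is suggested in \cite{ST} that a failure of the tiling property can only have algebraic reasons.

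\subsection*{Tiling properties}
In this paper, $\cC_\br$ is called an \emph{$m$-tiling} if every point lies in at least $m$ tiles and the points lying in more than $m$ tiles form a set of Hausdorff dimension less than~$d$. This set then contains the boundary of every tile, and $\cC_\br$ is a weak $m$-tiling. A \emph{tiling} is a $1$-tiling, so both conjectures hold when $\cC_\br$ is a tiling. Our main result is the following (Theorem~\ref{t:main}).

\begin{MainResult}\label{r:1}
Each compact subset of $\cE_d$ contains only finitely many reduced parameters $\br$ for which $\cC_\br$ is not a tiling. The coordinates of such a parameter are algebraic and not all rational.
\end{MainResult}

The exceptional set cannot be removed (Theorem~\ref{t:counter}).

\begin{MainResult}\label{r:2}
For every $m\ge2$, there is a reduced $\br\in\cE_{2m}$ such that each point of $\R^{2m}$ lies in at least $m$ tiles of $\cC_\br$. In particular, \cite[Conjecture~7.4]{BSSST} is false for $d=4$.
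\end{MainResult}

For exceptional parameters one can still hope for a multiple tiling \cite[Conjecture~7.3]{BSSST}. We do not settle this completely, but we prove the following (Theorem~\ref{t:multi}).

\begin{MainResult}\label{r:3}
Let $\br\in\cE_d$ be reduced with algebraic coordinates, and let $P_\br$ be the monic multiple of $\chi_\br$ of least degree in $\Q[x]$. Suppose that $P_\br/\chi_\br$ has a positive root, or that it has a root with argument outside $\pi\Q$ and $1,r_0,\ldots,r_{d-1}$ are linearly independent over $\Q$. Then $\cC_\br$ is an $m$-tiling for some $m$, and the finiteness property implies $m=1$.
\end{MainResult}

\subsection*{Methods and their origins}
Near a distant lattice point, $\tau_\br$ looks like an SRS whose rounding threshold varies in time. We show that freely chosen thresholds can send any finite set to a single point, for every $\br\in\cE_d$. The thresholds that actually occur approximate such a choice unless $\chi_\br$ divides one of finitely many integer polynomials.

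The idea of spreading a local configuration of tiles by Kronecker's theorem is taken from \cite{BSSST}. Maximal incompressible sets are a standard tool for synchronizing automata; see \cite{Trahtman}. Invariant zero sets of trigonometric polynomials play a central role in the tiling theorems of \cite{GH,LW,ST}. The last two papers rely on the structure theorem of Cerveau, Conze and Raugi \cite{CCR}. We replace it by an elementary argument, and we do not need irreducibility. Result~\ref{r:2} rests on a congruence modulo $\beta-1$. Such congruences appear in Hejda's work \cite{Hejda} on the symmetric beta-transformation, for which Kalle and Steiner \cite{KS} had found double tilings. That transformation uses a different rounding rule and gives no counterexample for $\tau_\br$.

\subsection*{Structure of the paper}
Section~\ref{s:prelim} introduces the perturbed maps and derives a criterion for small overlaps. The synchronization theorem is proved in Section~\ref{s:sync}, and Results~\ref{r:1} and~\ref{r:3} in Section~\ref{s:tilings}. Section~\ref{s:neg} contains the counterexamples, and Section~\ref{s:open} lists what remains open.

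\section{SRS tiles and perturbed shift radix systems}\label{s:prelim}

We drop the index $\br$ when no confusion can arise, and we set $\N=\{0,1,\ldots\}$ and $\be=(0,\ldots,0,1)^t$. Recall that $M\bz=(z_1,\ldots,z_{d-1},-\br\bz)^t$. For $\br\in\cE_d$, fix a norm and a number $\rho<1$ with $\|M\bt\|\le\rho\|\bt\|$ for all $\bt\in\R^d$, and put
\[
R=\frac{\|\be\|}{1-\rho},\qquad \cB(\bt,C)=\{\bz\in\Z^d\mid\|\bz-\bt\|\le C\}.
\]

\subsection{The tiles containing a point}
Let $\br\in\cE_d$ be reduced. We use the following facts from \cite[Lemma~3.3, Theorem~3.5 and Proposition~3.7]{BSSST}. The tile $\cT(\bx)$ is non-empty, compact and contained in the closed ball of radius $R$ around $\bx$. The tiles cover $\R^d$, and
\begin{equation}\label{e:set}
\cT(\bx)=\bigcup_{\by\in\tau^{-1}(\bx)}M\cT(\by).
\end{equation}
For $\bt\in\R^d$ and $m\ge1$, set
\[
\cI(\bt)=\{\bx\in\Z^d\mid\bt\in\cT(\bx)\},\qquad N_m=\{\bt\in\R^d\mid\#\cI(\bt)>m\}.
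\]

\begin{lemma}\label{l:basic}
The following assertions hold for every $\bt\in\R^d$.
\begin{enumerate}
\item $\emptyset\ne\cI(\bt)\subseteq\cB(\bt,R)$.
\item $\cI(M\bt)=\tau(\cI(\bt))$. In particular, $M^{-1}N_m\subseteq N_m$.
\item $\cI(\bt')\subseteq\cI(\bt)$ for all $\bt'$ close to $\bt$.
\item For each $C>0$, we have $\tau^n(\cB(M^{-n}\bt,C))\subseteq\cI(\bt)$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is clear, (2) restates \eqref{e:set}, and (3) holds because the tiles form a locally finite family of closed sets. For (4), let $\bz\in\cB(M^{-n}\bt,C)$ and pick $\bs\in\cT(\bz)$. Then $\|M^n\bs-\bt\|\le\rho^n(C+R)$, so (2) and (3) give $\tau^n(\bz)\in\cI(M^n\bs)\subseteq\cI(\bt)$ when $n$ is large.
\end{proof}

If $\#\cI\ge m$ everywhere, then $\cI$ is locally constant outside $N_m$ by (3). Hence $N_m$ contains the boundaries of all tiles, as claimed in the introduction.

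\subsection{Perturbed maps}
The maps in the next definition are the $\varepsilon$-shift radix systems of Surer \cite{Surer}. We compose them with varying thresholds.

\begin{definition}[Perturbed SRS]
For $\alpha\in\R$, let
\[
\tau_\alpha(\bz)=\tau_{\br,\alpha}(\bz)=(z_1,\ldots,z_{d-1},-\lfloor\br\bz+\alpha\rfloor)^t.
\]
For a word $\bal=(\alpha_0,\ldots,\alpha_{n-1})\in\R^n$, let $\tau_\bal=\tau_{\alpha_{n-1}}\circ\cdots\circ\tau_{\alpha_0}$.
\end{definition}

Define the surjective linear map $L=L_\br:\R^{n+d}\to\R^n$ by
\[
(La)_k=r_0a_k+\cdots+r_{d-1}a_{k+d-1}+a_{k+d}\qquad(0\le k<n).
\]
Its rows are the coefficient vectors of the polynomials $x^k\chi(x)$. Let $\Gamma_n=L\Z^{n+d}$, and write $\ba_k=(a_k,\ldots,a_{k+d-1})^t$. If $a\in\Z^{n+d}$ and $\bal=La$, then $\br\ba_k=\alpha_k-a_{k+d}$, and therefore
\begin{equation}\label{e:shift}
\ba_{k+1}=M\ba_k+\alpha_k\be,\qquad \tau(\ba_k+\by)=\ba_{k+1}+\tau_{\alpha_k}(\by)\quad(\by\in\Z^d).
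\end{equation}

\begin{lemma}\label{l:rec}
If an open set $U\subseteq\R^n$ meets $\Gamma_n$, then $\{\ba_0\mid a\in\Z^{n+d},\,La\in U\}$ is relatively dense in $\R^d$.
\end{lemma}

\begin{proof}
The group $\Lambda=L(\{\bo\}\times\Z^n)$ is a lattice in $\R^n$, and $\psi(\ba_0)=La+\Lambda$ defines a homomorphism $\psi:\Z^d\to\R^n/\Lambda$. The set in question is $\psi^{-1}(U')$, where the image $U'$ of $U$ in the torus is open and meets $\psi(\Z^d)$. Finitely many translates of $U'$ by elements of $\psi(\Z^d)$ cover the compact group $\overline{\psi(\Z^d)}$. Thus finitely many translates of $\psi^{-1}(U')$ cover $\Z^d$.
\end{proof}

\subsection{A criterion for small overlaps}
The next proposition takes the place of self-affinity.

\begin{proposition}\label{p:crit}
Let $\br\in\cE_d$ be reduced, let $\bs\in\R^d$, and let $U\subseteq\R^n$ be an open set that meets $\Gamma_n$. If $\#\tau_\bal(\cB(\bs,R+1))\le m$ for all $\bal\in U\cap\Gamma_n$, then $\dim_HN_m<d$.
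\end{proposition}

\begin{proof}
Let $a\in\Z^{n+d}$ with $La\in U$, and let $\|\bt-\ba_0-\bs\|\le1$. Then $\cI(\bt)\subseteq\ba_0+\cB(\bs,R+1)$, so $\#\cI(M^n\bt)\le m$ by \eqref{e:shift} and Lemma~\ref{l:basic}. In view of Lemma~\ref{l:rec}, there are $h,\delta>0$ such that each cube of the grid with side length $h$ contains a Euclidean ball of radius $2\delta$ disjoint from $N_m$.

Let $G=M^k$ with $k$ large, and call the images of the grid cubes under $G^j$ \emph{cells of level} $j$. Let $\eta<\delta$ be the diameter of the cells of level~$1$, and let $W$ be a grid cube. The cells of level~$1$ that meet $N_m\cap W$ lie in the closed $\eta$-neighbourhood of $W$ and miss a ball of radius $\delta$ inside $W$. If $k$ is large enough, their total volume is therefore at most $\theta h^d$, with $\theta\in(0,1)$ independent of $W$. Since $N_m\cap G^jW\subseteq G^j(N_m\cap W)$ for every grid cube, induction shows that $N_m\cap W$ is covered by cells of level $j$ of total volume at most $\theta^jh^d$.

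Let $\kappa\in(0,1)$ be the least singular value of $G$. The open $h\kappa^j$-neighbourhood of a cell of level $j$ lies in $3^d$ such cells. Hence the $h\kappa^j$-neighbourhood of $N_m\cap W$ has volume at most $3^d\theta^jh^d$, and the upper box dimension of $N_m\cap W$ is at most $d-\log\theta/\log\kappa$. This bound is less than $d$ and does not depend on $W$.
\end{proof}

\section{Synchronization}\label{s:sync}

In this section, all words have letters in $[0,1)$. Our aim is the following theorem, in which $\br$ need not be reduced.

\begin{theorem}\label{t:sync}
Let $\br\in\cE_d$. For every non-empty finite set $K\subset\Z^d$, there is a word $\bal$ with $\tau_\bal(K)=\{\bo\}$.
\end{theorem}

The main work concerns rational parameters. Until Section~\ref{s:real}, we assume that $\br\in\cE_d\cap\Q^d$ is reduced.

\subsection{Incompressible sets and their zeros}
For $\alpha\in[0,1)$, we have $\tau_\alpha(\bo)=\bo$ and
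\begin{align}
\tau_\alpha(\bz)&=M\bz+(\{\br\bz+\alpha\}-\alpha)\,\be,\label{e:lin}\\
\tau_\alpha(\bz+\by)&=\tau_\alpha(\bz)+\tau_{\{\br\bz+\alpha\}}(\by).\label{e:add}
\end{align}
By \eqref{e:lin}, $\|\tau_\bal(\bz)\|\le\rho^n\|\bz\|+R$ for every word of length $n$.

\begin{definition}[Incompressible set, clique]
A finite set $F\subset\Z^d$ is \emph{incompressible} if every $\tau_\bal$ is injective on $F$. A \emph{clique} is an incompressible set of maximal cardinality.
\end{definition}

Cliques exist, since long words map $F$ into $\cB(\bo,R+1)$. Let $m$ be their cardinality. The image of a clique under $\tau_\alpha$ is a clique, and so is each of its integer translates, by \eqref{e:add}. If $K$ is finite and $\bal$ minimizes $\#\tau_\bal(K)$, then $\tau_\bal(K)$ is incompressible, so it has at most $m$ elements. Applying this to $K\cup\{\bo\}$, we see that it suffices to prove $m=1$.

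For a row vector $\xi\in\R^d$, let $\ell(\xi)=\xi\be$ be its last coordinate. We call a non-empty closed set $Z$ of row vectors an \emph{obstruction} if $Z+\Z^d=Z$, $\bo\notin Z$, and
\begin{equation}\label{e:inv}
\xi\in Z,\quad \ell(\xi)\notin\Z\setminus\{0\}\quad\Longrightarrow\quad\xi M\in Z.
\end{equation}

\begin{lemma}\label{l:zeros}
If $m\ge2$, then there is an obstruction.
\end{lemma}

\begin{proof}
Let $Z$ be the set of common zeros of the functions $\widehat F(\xi)=\sum_{\by\in F}e^{2\pi i\xi\by}$, where $F$ runs through the cliques. It is closed and $\Z^d$-periodic, and $\bo\notin Z$. For $\xi\in Z$ and a clique $F$, \eqref{e:lin} gives
\[
0=\int_0^1e^{2\pi i\alpha\ell(\xi)}\,\widehat{\tau_\alpha(F)}(\xi)\,d\alpha=\widehat F(\xi M)\int_0^1e^{2\pi iv\ell(\xi)}\,dv.
\]
The last integral vanishes only for $\ell(\xi)\in\Z\setminus\{0\}$, which proves \eqref{e:inv}.

It remains to show that $Z\ne\emptyset$. For a finite set $K$, a minimizing map $\tau_\bal$ colours $K$ with at most $m$ colours and is injective on each clique. By compactness, $\Z^d$ has a colouring with $m$ colours in which each clique contains each colour exactly once. Let $f$ be the indicator function of one colour minus $1/m$. Then $f$ is bounded and non-zero, and $1_{-F}*f=0$ for every clique $F$. If $Z$ were empty, finitely many functions $\widehat{F_j}$ would have no common zero, and $g=\sum_j1_{F_j}*1_{-F_j}$ would have a positive Fourier transform. By Wiener's lemma, $g$ would be invertible in $\ell^1(\Z^d)$, contradicting $g*f=0$.
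\end{proof}

An \emph{arrangement} is the union of a locally finite family of affine subspaces of $\R^d$.

\begin{lemma}\label{l:hull}
If there is an obstruction, then there is one that is an arrangement.
\end{lemma}

\begin{proof}
The intersection of any family of arrangements is an arrangement. Indeed, finite unions of affine subspaces satisfy the descending chain condition, so on each open ball the intersection agrees with that of a finite subfamily. Each subspace of this finite intersection that meets the ball has a relatively open piece in every member of the family, and thus lies in every member.

Let $Z$ be an obstruction, let $Y$ be the smallest arrangement containing $Z$, and set $H=\ell^{-1}(\Z\setminus\{0\})$. By minimality, $Y+\Z^d=Y$. The arrangement $H\cup YM^{-1}$ contains $Z$, hence $Y$, so $Y$ satisfies \eqref{e:inv}. Since $M^n\to0$, the set $\bigcup_{n\ge0}HM^{-n}$ is an arrangement. It contains every $\xi\in Z$, because otherwise $\xi M^n\in Z$ for all $n$ and $\bo\in Z$. Thus it contains $Y$, and $\bo\notin Y$.
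\end{proof}

\subsection{Two lemmas on power series}
Let $q$ be the least common denominator of $r_0,\ldots,r_{d-1}$. As $0<|r_0|<1$, we have $q\ge2$. Set
\[
\chi^*(x)=1+r_{d-1}x+\cdots+r_0x^d,\qquad\cL=\frac1{\chi^*}\,\Z[[x]]\subset\Q[[x]].
\]
The integer polynomial $q\chi^*$ is primitive. We write $\zeta_n$ for the coefficient of $x^n$ in a series $\zeta$.

\begin{lemma}\label{l:gauss}
Let $\zeta\in\cL$ and $g\ge1$. If the coefficients $\zeta_n$ with $n$ in a given residue class modulo $g$ have bounded denominators, then they lie in $q\Z$.
\end{lemma}

\begin{proof}
Let $D\in\Z[x^g]$ be a primitive polynomial proportional to $\prod_{\omega^g=1}\chi^*(\omega x)$. By Gauss's lemma, $q\chi^*$ divides $D$ in $\Z[x]$, so $D\zeta/q\in\Z[[x]]$. Let $\tilde\zeta$ be the part of $\zeta/q$ supported on the given class. Then $D\tilde\zeta\in\Z[[x]]$ too. If the least common denominator $c$ of the coefficients of $\tilde\zeta$ had a prime factor $p$, then $D$ and $c\tilde\zeta$ would reduce to non-zero elements of $\mathbb{F}_p[[x]]$ with product zero. Hence $c=1$.
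\end{proof}

\begin{lemma}\label{l:lacunary}
Let $J\subseteq\N$ be purely periodic with least period $g$. Suppose that, for each $i\in\N\setminus J$, there is a series $\zeta^{(i)}\in\cL$ with lowest term $x^i$ whose coefficients vanish on $J$. Then $\chi^*\in\Q[x^g]$.
\end{lemma}

\begin{proof}
We may assume $g\ge2$. We first observe:
\begin{equation}\label{e:first}
\text{if $\zeta\in\cL$, $n\in J$, and $\zeta_j=0$ for all $j\in J$ with $j<n$, then $\zeta_n\in\Z$.}
\end{equation}
Indeed, the lowest coefficient of any non-zero element of $\cL$ is an integer. We can thus remove the terms of degree less than $n$ one by one, by subtracting integer multiples of the $\zeta^{(i)}$. This does not change the coefficients on $J$, and \eqref{e:first} follows.

Next we construct $u\in\cL\cap\Q[[x^g]]$ with $u_0=1$, starting from $u=1/\chi^*$. Suppose that $g\nmid n$ and that $u_j=0$ for all $j<n$ with $g\nmid j$. By the minimality of $g$, there is some $i\notin J$ with $i+n\in J$. As $i+g\N$ misses $J$, we can apply \eqref{e:first} to $x^iu$ and the index $i+n$, which gives $u_n\in\Z$. We replace $u$ by $u-u_nx^n/\chi^*$ and continue. The limit is the required series.

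Now $\chi^*u\in1+x\Z[[x]]$, so its logarithmic derivative has integer coefficients. If $\lambda_1,\ldots,\lambda_d$ are the roots of $\chi$, this means that
\[
x\frac{u'}{u}-\sum_{n\ge1}(\lambda_1^n+\cdots+\lambda_d^n)x^n\in\Z[[x]].
\]
Hence $\sum_j\lambda_j^n\in\Z$ for $g\nmid n$. These integers tend to $0$, so they vanish for large $n$. For $\omega^g=1$, we obtain $\sum_j(\omega\lambda_j)^n=\sum_j\lambda_j^n$ for all large $n$. As the $\lambda_j$ are non-zero, the multisets $\{\omega\lambda_j\}$ and $\{\lambda_j\}$ coincide, that is, $\chi^*(\omega x)=\chi^*(x)$.
\end{proof}

\subsection{Rational parameters}
By Lemma~\ref{l:zeros}, the following proposition proves Theorem~\ref{t:sync} for reduced rational parameters.

\begin{proposition}
There is no obstruction.
\end{proposition}

\begin{proof}
Otherwise, Lemma~\ref{l:hull} provides an obstruction $Y$ that is an arrangement. Let $\cA$ be the set of affine subspaces of largest dimension contained in $Y$. It is finite modulo $\Z^d$. Since $Y$ is closed, \eqref{e:inv} implies that
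\begin{equation}\label{e:comp}
\text{$SM\in\cA$ for each $S\in\cA$, unless $\ell$ is constant on $S$ with value in $\Z\setminus\{0\}$.}
\end{equation}
Each $S\in\cA$ has an integer translate for which this exception does not occur. Hence the invertible matrix $M$ permutes the finitely many direction spaces of the members of $\cA$. Fix $\xi+V\in\cA$, where $V$ is a linear subspace. Then
\[
J=\{n\in\N\mid\ell(VM^n)=\{0\}\}
\]
is purely periodic. Let $g$ be its least period.

For $k=\sum k_nx^n\in\Z[[x]]$, define $\xi_0=\xi+k_0\be^t$ and $\xi_n=\xi_{n-1}M+k_n\be^t$, and let $\eta=\sum\ell(\xi_n)x^n$. We have $\det(I_d-xM)=\chi^*$ and $\be^t(I_d-xM)^{-1}\be=1/\chi^*$. Therefore
\begin{equation}\label{e:eta}
\chi^*\eta=b+k,
\end{equation}
where $b\in\R[x]$ has degree less than $d$ and depends only on $\xi$. Call $k$ \emph{admissible} if $\eta_n\notin\Z\setminus\{0\}$ for all $n\in J$. Since $\eta_n-k_n$ depends only on $k_0,\ldots,k_{n-1}$, any initial segment that obeys this rule extends to an admissible series.

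For admissible $k$, \eqref{e:comp} gives $\xi_n+VM^n\in\cA$ for all $n$. Thus the numbers $\eta_n$, $n\in J$, take finitely many values modulo~$1$. If $\tilde k$ is also admissible, then $\tilde\eta-\eta\in\cL$ has bounded denominators on $J$, and Lemma~\ref{l:gauss} yields
\begin{equation}\label{e:q}
\tilde\eta_n-\eta_n\in q\Z\qquad(n\in J).
\end{equation}

Fix an admissible $k$. If $n\notin J$ or $\eta_n\notin\Z$, then $k_0,\ldots,k_{n-1},k_n+1$ extends to an admissible $\tilde k$, and $\tilde\eta-\eta$ has lowest term $x^n$. For $n\in J$, this contradicts \eqref{e:q}. Hence $\eta$ vanishes on $J$ for every admissible $k$. For $n\notin J$, the difference $\tilde\eta-\eta$ is then a series $\zeta^{(n)}$ as in Lemma~\ref{l:lacunary}. We conclude that $\chi^*\in\Q[x^g]$.

Finally, take an admissible $k$ and replace $k_n$ by $0$ for all $n\ge d$. This leaves $\eta_0,\ldots,\eta_{d-1}$ unchanged. By \eqref{e:eta}, each new $\eta_n$ with $n\ge d$ is a linear combination of earlier coefficients with indices congruent to $n$ modulo $g$. So $\eta$ still vanishes on $J$, and the truncated series is admissible. For this series, the points $\xi_n=\xi_{d-1}M^{n-d+1}$, $n\ge d$, lie in $Y$ and tend to $\bo$. This contradicts $\bo\notin Y$.
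\end{proof}

\subsection{From rational to real parameters}\label{s:real}

\begin{proof}[Proof of Theorem~\ref{t:sync}]
Rational parameters with $r_0=0$ are treated by induction on $d$. For $d=1$, every $\tau_\alpha$ is zero. For $d\ge2$, the last $d-1$ coordinates evolve according to $(r_1,\ldots,r_{d-1})\in\cE_{d-1}$, and once they vanish, one more step leads to $\bo$.

Now let $\br\in\cE_d$ be arbitrary. As all $\tau_\bal$ fix $\bo$, we can treat the points of $K$ one after the other. So let $K=\{\bz\}$, and let $K'$ be the finite set of all $\tau_\bal(\bz)$, including $\bz$. The equations $\br'\by=\br\by$, for those $\by\in K'$ with $\br\by\in\Z$, define a rational affine subspace containing $\br$. A rational point $\br'\in\cE_d$ of this subspace that is close enough to $\br$ satisfies
\[
\lfloor\br'\by\rfloor=\lfloor\br\by\rfloor\quad\text{and}\quad\lceil\br'\by\rceil=\lceil\br\by\rceil\qquad(\by\in K').
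\]
The values of $\lfloor\br\by+\alpha\rfloor$ for $\alpha\in[0,1)$ are exactly $\lfloor\br\by\rfloor$ and $\lceil\br\by\rceil$. Hence each $\by\in K'$ has the same possible successors for $\br$ and for $\br'$. There is a path from $\bz$ to $\bo$ for $\br'$, so there is one for $\br$.
\end{proof}

\section{Tilings and multiple tilings}\label{s:tilings}

\subsection{Tilings}
Let $\cX_d$ be the set of reduced $\br\in\cE_d$ for which $\cC_\br$ is not a tiling.

\begin{theorem}\label{t:main}
The set $\cX_d$ meets each compact subset of $\cE_d$ in a finite set. Moreover, $\cX_d\subset\overline{\Q}^d\setminus\Q^d$.
\end{theorem}

\begin{proof}
Fix $\br^\circ\in\cE_d$. We can choose the norm and $\rho$, hence also $R$, uniformly for all $\br$ in a neighbourhood $W\subset\cE_d$ of $\br^\circ$. Let $K=\cB(\bo,R+1)$. Theorem~\ref{t:sync} gives a word $\bal$ of length $n\ge1$ with $\tau_{\br^\circ,\bal}(K)=\{\bo\}$. Increasing its letters slightly changes none of the finitely many floors evaluated along the way, and makes all their arguments non-integral. After shrinking $W$, we thus have a non-empty open set $U\subset\R^n$ with
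\[
\tau_{\br,\bal'}(K)=\{\bo\}\qquad(\br\in W,\ \bal'\in U).
\]
Since $L_{\br^\circ}$ is onto, we may shrink $W$ again and find a non-empty open set $O\subset\R^{n+d}$ with $L_\br O\subseteq U$ for all $\br\in W$. Choose a real $\Z^{n+d}$-periodic trigonometric polynomial $f$ that has a positive constant term and is negative outside $O+\Z^{n+d}$. It is obtained by uniformly approximating a continuous function of positive mean that equals $-1$ outside this set.

Let $\br\in W\cap\cX_d$. By Proposition~\ref{p:crit} with $m=1$, the set $U$ misses $L_\br\Z^{n+d}$. Hence $\ker L_\br$ misses $O+\Z^{n+d}$, and the mean value of $f$ over $\ker L_\br$ is not positive. This mean value is the sum of the coefficients of $f$ whose frequencies are orthogonal to $\ker L_\br$. So $f$ has a non-zero frequency $p\in\Z^{n+d}$ in the row space of $L_\br$, which means that $\chi_\br$ divides $\sum_jp_jx^j$. As $f$ does not depend on $\br$, only finitely many non-zero integer polynomials occur here. They have finitely many monic divisors, all with algebraic coefficients. Thus $W\cap\cX_d$ is a finite subset of $\overline{\Q}^d$.

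It remains to treat a reduced rational $\br$, with least common denominator $q$. The rows of $qL$ are linearly independent modulo every prime, because $q\chi$ is primitive. Therefore $\Gamma_n=q^{-1}\Z^n$. Take $\bal$ with $\tau_\bal(\cB(\bo,R+1))=\{\bo\}$. Replacing each $\alpha_k$ by $\lfloor q\alpha_k\rfloor/q$ does not change $\tau_\bal$, so we may assume $\bal\in\Gamma_n$. Proposition~\ref{p:crit}, applied to a neighbourhood $U$ with $U\cap\Gamma_n=\{\bal\}$, shows that $\cC_\br$ is a tiling.
\end{proof}

The Brunotte tiles of an expanding integer polynomial are the images of the SRS tiles of a rational parameter under a fixed invertible linear map \cite[Theorem~5.12]{BSSST}. This gives the following consequence, whose irreducible case is due to \cite{ST}.

\begin{corollary}
The Brunotte tiles of every expanding polynomial $a_dx^d+\cdots+a_0\in\Z[x]$ with $a_0\ge2$ and $a_d\ne0$ form a tiling of $\R^d$.
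\end{corollary}

\subsection{Multiple tilings}
The results of this subsection apply also to parameters in $\cX_d$.

\begin{proposition}\label{p:indep}
Let $\br\in\cE_d$ be such that $1,r_0,\ldots,r_{d-1}$ are linearly independent over $\Q$, and let $\mu=\min\{\#\cI(\bt)\mid\bt\notin\cT(\bo)\}$. Then $N_\mu$ and the union of the boundaries of all tiles have Hausdorff dimension less than $d$.
\end{proposition}

\begin{proof}
Let $\bt\notin\cT(\bo)$ attain the minimum. Choose $n$ such that $\tau^n$ maps $K=\cB(M^{-n}\bt,R+1)$ into $\cI(\bt)$. As $\bo\notin\cI(\bt)$, the points $\by\in\tau^k(K)$, $0\le k\le n$, are non-zero, so they satisfy $\br\by\notin\Z$. Hence $\tau_\bal=\tau^n$ on $K$ for all $\bal$ near $\bo\in\Gamma_n$, and Proposition~\ref{p:crit} gives $\dim_HN_\mu<d$.

By Lemma~\ref{l:basic}, $\cI$ is locally constant outside $\cT(\bo)\cup N_\mu$, and it is constant near $M\bs$ whenever it is constant near $\bs$. For $\bs\ne\bo$, we have $M^{-j}\bs\notin\cT(\bo)$ for large $j$. Thus all boundaries lie in $\{\bo\}\cup\bigcup_{j\ge0}M^jN_\mu$.
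\end{proof}

For $\br$ with algebraic coordinates, let $Q=P_\br/\chi_\br$, with $P_\br$ as in Result~\ref{r:3}. The parameters coming from a Pisot number $\beta$ have $Q=x-\beta$.

\begin{lemma}\label{l:root}
If $Q(\lambda)=0$ and $\delta\in\R$, then $(\delta\,\Re(\lambda^k))_{0\le k<n}$ lies in the closure of $\Gamma_n$.
\end{lemma}

\begin{proof}
By Kronecker's theorem, it suffices to show that this vector is orthogonal to each $w\in\R^n$ with $w\cdot\Gamma_n\subseteq\Z$. With $w(x)=\sum_kw_kx^k$, this condition says that $w\chi\in\Z[x]$. Then $P_\br$ divides $w\chi$, so $Q$ divides $w$ and $w(\lambda)=0$.
\end{proof}

\begin{theorem}\label{t:multi}
Let $\br\in\cE_d$ be reduced with algebraic coordinates. Assume that $Q$ has a root $\lambda$ such that one of the following conditions holds:
\begin{itemize}
\item $\lambda>0$,
\item $\arg\lambda\notin\pi\Q$, and $1,r_0,\ldots,r_{d-1}$ are linearly independent over $\Q$.
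\end{itemize}
Then $\cC_\br$ is an $m$-tiling for some $m$. If $\tau_\br$ has the finiteness property, then $m=1$.
\end{theorem}

\begin{proof}
The finiteness property implies $\cI(\bo)=\{\bo\}$ \cite[Corollary~3.11]{BSSST}, so only the first assertion needs proof.

\medskip\noindent\textbf{Case 1: $\lambda>0$.}
Let $m=\#\cI(\bt)$ be minimal, and choose $n$ such that $\tau^n$ maps $K=\cB(M^{-n}\bt,R+1)$ into $\cI(\bt)$. If $\varepsilon$ is small, then $\tau_\bal=\tau^n$ on $K$ for all $\bal\in(0,\varepsilon)^n$. This cube meets $\Gamma_n$ by Lemma~\ref{l:root}, and Proposition~\ref{p:crit} applies.

\medskip\noindent\textbf{Case 2: $\arg\lambda\notin\pi\Q$.}
By Proposition~\ref{p:indep}, we have to show that the open set $\{\#\cI<\mu\}$ is empty. Otherwise it contains a point $\bt\ne\bo$ outside the null set $\bigcup_jM^jN_\mu$. Choose $j$ with $\bs=M^{-j}\bt\notin\cT(\bo)$, and let $F=\cI(\bs)$. Then $\#F=\mu$, $\bo\notin F$, $\cI$ equals $F$ near $\bs$, and $\tau^j$ is not injective on $F$.

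Fix $n$ such that $\tau^n(K_0)=F$ for $K_0=\cB(M^{-n}\bs,R)$, using Lemma~\ref{l:basic}. Let $K$ be the finite set consisting of $\bo$ and the $\tau$-orbits of the points of $K_0$.

\smallskip\noindent\emph{Claim.} There are maps $c_k:K\to F$, $k\ge n$, which are bijective on $F$ and satisfy
\begin{equation}\label{e:colour}
c_k(\by)=c_{k+1}(\tau(\by))\qquad\text{whenever }\by\ne\bo\text{ or }\Re(\lambda^k)>0.
\end{equation}

By compactness, it suffices to construct $c_n,\ldots,c_T$ for each $T>n$. Choose $\varepsilon\in(0,1)$ such that $\tau_\alpha=\tau$ on $K\setminus\{\bo\}$ for $|\alpha|<\varepsilon$. Let $U$ be the set of $\bal\in(-\varepsilon,\varepsilon)^T$ with $\alpha_k>0$ whenever $\Re(\lambda^k)>0$. By Lemmas~\ref{l:root} and~\ref{l:rec}, there is a constant $C$ such that, for every $l$, some $a\in\Z^{T+d}$ satisfies $La\in U$ and $\|\ba_0-M^{-l}\bs\|\le C$. By \eqref{e:shift}, $\|\ba_k-M^{k-l}\bs\|\le C+R$ for $k\le T$. For large $l$, set
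\[
c_k(\by)=\tau^{l-k}(\ba_k+\by).
\]
These maps send $K$ into $F$ by Lemma~\ref{l:basic}\,(4), and \eqref{e:colour} follows from \eqref{e:shift}. To prove bijectivity, let $\bu=\ba_{k-n}+M^{-n}\bs$, so that $\cI(\bu)\subseteq\ba_{k-n}+K_0$. The orbits of $K_0$ avoid $\bo$ up to time $n$, hence $\tau^n(\cI(\bu))\subseteq\ba_k+F$. Thus $c_k(F)\supseteq\cI(M^{l-k+n}\bu)$. For large $l$, the point $M^{l-k+n}\bu$ is close to $\bs$, so this set equals $F$. The claim is proved.

\smallskip
Choose $h\ge1$ with $\tau^{2h}=\tau^h$ on $F$, and put $\gamma_k=c_k(\bo)$. If the orbit of $\by\in F$ avoids $\bo$, then
\[
c_k(\by)=c_{k+2h}(\tau^{2h}(\by))=c_{k+2h}(\tau^h(\by))=c_{k+h}(\by).
\]
If it first reaches $\bo$ at time $\nu(\by)$, then $c_k(\by)=\gamma_{k+\nu(\by)}$. Suppose that the second case occurs. The times $\nu(\by)$ are distinct, as $c_k$ is injective on $F$. Let $\nu$ be the largest of them. Then $\gamma_{k+\nu}$ is the only element of $F$ that $c_k$ does not assign to one of the other points of $F$. It is therefore determined by $k\bmod h$ and $\gamma_k,\ldots,\gamma_{k+\nu-1}$, so $(\gamma_k)$ is eventually periodic. Every arithmetic progression contains arbitrarily large $k$ with $\Re(\lambda^k)>0$, and $\gamma_k=\gamma_{k+1}$ for these $k$. Hence $(\gamma_k)$ is eventually constant.

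Whether or not some orbit reaches $\bo$, we obtain $c_k=c_{k+j}\circ\tau^j$ on $F$ for large $k$. So $\tau^j$ is injective on $F$, a contradiction.
\end{proof}

\section{SRS and negative Pisot bases}\label{s:neg}

We now consider parameters with $Q=x+\beta$. The fractional parts $\{\br\bz\}$ then follow the map $v\mapsto\{-\beta v\}$, a form of the negative beta-transformation of Ito and Sadahiro \cite{IS}. When $\beta$ is less than the golden ratio $\varphi$, the support of its absolutely continuous invariant measure has gaps, which were described by Liao and Steiner \cite{LS}. The gap around the fixed point $1/(\beta+1)$ is behind the invariant constructed below.

\subsection{A family of parameters}
The following Pisot numbers belong to the list of Dufresnoy and Pisot \cite{DP}. We include the short proof.

\begin{lemma}\label{l:pisot}
For $m\ge2$, the polynomial $f_m(x)=x^{2m+1}-\sum_{j=0}^mx^{2j}$ is the minimal polynomial of a Pisot number $\beta<\varphi$.
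\end{lemma}

\begin{proof}
We have $(x^2-1)f_m(x)=x^{2m+1}(x^2-x-1)+1$. On the unit circle, $|x^2-x-1|=|2i\,\Im x-1|\ge1$, with equality only at $\pm1$. By Rouch\'e's theorem, $x^{2m+1}(x^2-x-1)+s$ has all but one of its roots in the open unit disc when $0\le s<1$. Letting $s\to1$, we see that $f_m$ has at most one root outside the closed disc. It has none on the circle, since $f_m(1)=-m$ and $f_m(-1)=-m-2$. As $f_m(\varphi)>0$, it has a root $\beta\in(1,\varphi)$. Finally, $f_m(0)\ne0$ shows that no non-constant monic integer factor has all its roots in the open disc, so $f_m$ is irreducible.
\end{proof}

Let $d=2m$, and define $\br$ by
\begin{equation}\label{e:param}
P(x):=-f_m(-x)=x^{2m+1}+\sum_{j=0}^mx^{2j}=(x+\beta)\,\chi_\br(x).
\end{equation}
Then $\br\in\cE_d$ and $r_0=1/\beta$. Since $r_{d-j}$ is an integer polynomial of degree $j$ in $\beta$, the numbers $1,r_0,\ldots,r_{d-1}$ are linearly independent over $\Q$.

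\subsection{An invariant modulo $m$}
As $P(-1)=m$, we can write
\[
P(x)=(x+1)\sum_{j=0}^dS_jx^j+m\qquad\text{with }S_j\in\Z,\ S_d=1.
\]
For $\bz\in\Z^d$, put $z_d=-\lfloor\br\bz\rfloor$ and
\[
v(\bz)=\br\bz+z_d\in[0,1),\qquad s(\bz)=\sum_{j=0}^dS_jz_j.
\]
Let $z_{d+1}=-\lfloor\br\,\tau(\bz)\rfloor$, and let $b(\bz)\in\Z$ be the scalar product of $(z_0,\ldots,z_{d+1})$ with the coefficient vector of $P$. The two expressions for $P$ give
\begin{equation}\label{e:b}
v(\tau(\bz))+\beta v(\bz)=b(\bz)=s(\tau(\bz))+s(\bz)+mz_0.
\end{equation}
Let $w=1/(\beta+1)$. Set $\iota(v)=0$ for $v<w$ and $\iota(v)=1$ for $v>w$. For $j\in\Z/m\Z$, define the pairwise disjoint sets
\[
\Lambda_j=\{\bz\in\Z^d\mid v(\bz)\ne w,\ s(\bz)-\iota(v(\bz))\equiv j\bmod m\}.
\]

\begin{lemma}\label{l:classes}
Each $\Lambda_j$ is relatively dense in $\R^d$, and $\tau(\Lambda_j)\subseteq\Lambda_{-j}$.
\end{lemma}

\begin{proof}
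Let $\bz\in\Lambda_j$, and write $v=v(\bz)$, $v'=v(\tau(\bz))$, $b=b(\bz)$. By \eqref{e:b}, $b=\lceil\beta v\rceil$ and $v'=b-\beta v$. We have $1-\beta w=w$, and $\beta<\varphi$ gives $2-\beta>w$. There are four cases:
\[
\begin{array}{l|c|l}
v=0&b=0&v'=0\\
0<v<w&b=1&v'>w\\
w<v\le1/\beta&b=1&v'<w\\
1/\beta<v<1&b=2&v'>2-\beta>w.
\end{array}
\]
In each of them, $v'\ne w$ and $b=\iota(v)+\iota(v')$. Now \eqref{e:b} yields
\[
s(\tau(\bz))-\iota(v')\equiv-\big(s(\bz)-\iota(v)\big)\pmod m,
\]
that is, $\tau(\bz)\in\Lambda_{-j}$.

For the density, represent $j$ by an integer. The group $\Gamma_1$ contains $1$ and $1/\beta$, so it is dense in $\R$. By Lemma~\ref{l:rec}, the vectors $\ba_0$ for which $a\in\Z^{d+1}$ satisfies $0<j+mLa<w$ form a relatively dense set. For such an $a$, the point $\bz=m\ba_0$ has $z_d=j+ma_d$ and $v(\bz)=j+mLa<w$. Since $S_d=1$, we get $s(\bz)\equiv j\bmod m$, so $\bz\in\Lambda_j$.
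\end{proof}

\begin{theorem}\label{t:counter}
Let $m\ge2$, and let $\br\in\cE_{2m}$ be given by \eqref{e:param}. Then each of the $m$ subcollections $\{\cT_\br(\bx)\mid\bx\in\Lambda_j\}$ covers $\R^{2m}$. Every point lies in at least $m$ tiles, and almost every point lies in the interior of at least $m$ tiles. In particular, $\cC_\br$ is not a weak $1$-tiling.
\end{theorem}

\begin{proof}
Fix $\bt\in\R^d$ and $j$. By Lemma~\ref{l:classes}, there is a constant $C$ such that $\cB(M^{-n}\bt,C)$ contains a point $\bz_n\in\Lambda_j$ for every $n$. For large even $n$, Lemmas~\ref{l:basic}\,(4) and~\ref{l:classes} give $\tau^n(\bz_n)\in\cI(\bt)\cap\Lambda_j$. This proves the covering assertions. The boundaries of the tiles have measure zero by Proposition~\ref{p:indep}, which gives the assertion on interiors.
\end{proof}

\begin{example}
For $m=2$, we have $\beta^5=\beta^4+\beta^2+1$, $\beta\approx1.5701$, and
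\[
\br=(\beta^{-1},-\beta^{-2},\beta^2-\beta,1-\beta)\approx(0.6369,-0.4056,0.8952,-0.5701).
\]
Here $s(\bz)=z_4+z_1-z_0$ and $w\approx0.3891$. The fixed point $\bo$ belongs to $\Lambda_0$, while the cycle
\[
(0,1,0,0)^t\mapsto(1,0,0,1)^t\mapsto(0,0,1,0)^t\mapsto(0,1,0,0)^t
\]
lies in $\Lambda_1$. The tiles of $\br$ cover $\R^4$ at least twice. By Theorem~\ref{t:main}, every other parameter sufficiently close to $\br$ gives a tiling.
\end{example}

\section{Open problems and perspectives}\label{s:open}

The set $\cX_1$ is empty by \cite[Theorem~4.9]{BSSST}, and we have shown that $\cX_d$ is non-empty for all even $d\ge4$. Theorem~\ref{t:main} does not exclude that $\cX_d$ accumulates at the boundary of $\cE_d$.

\begin{problem}
Is $\cX_d$ finite for each $d$? Are $\cX_2$ and $\cX_3$ empty?
\end{problem}

The conjectures on boundaries and on weak multiple tilings \cite[Conjectures~7.1 and~7.3]{BSSST} remain open only for elements of $\cX_d$ that are not covered by Theorem~\ref{t:multi}. By Proposition~\ref{p:indep}, a counterexample to the first would also need a rational linear relation between $1,r_0,\ldots,r_{d-1}$. For the parameters \eqref{e:param}, the number of tiles containing a point is almost everywhere constant outside $\cT_\br(\bo)$, but we have only bounded this constant from below.

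\begin{problem}
Is $\cC_\br$ an $m$-tiling for the parameter $\br\in\cE_{2m}$ defined by \eqref{e:param}?
\end{problem}

\end{document}
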